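\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill{\it QED}\par\medskip}

\title{Stable Steady States in Stellar Dynamics:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Rein on the existence and
nonlinear stability of energy-Casimir minimizers for the gravitational
Vlasov-Poisson system. Along a minimizing sequence we pass to the limit only
in the potential, and from the limit we build an explicit state with the
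prescribed mass. One identity then shows that this state is a minimizer, that
it is a steady state, and that the sequence converges to it. The Casimir
functional may depend on angular momentum, and two of the five original
assumptions are not needed for existence and stability.
\end{abstract}

\section{Introduction}

The phase space density $f=f(t,x,v)\geq 0$, $x,v\in\R^3$, of a collisionless,
self-gravitating system of stars obeys the Vlasov-Poisson system
\begin{gather}
\partial_t f+v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,\label{vlasov}\\
\Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(t,x)=0,\qquad
\rho=\int f\,dv .\label{poisson}
\end{gather}
In a static, spherically symmetric potential the quantities
\begin{equation}\label{EL}
E=\tfrac12|v|^2+U(x),\qquad L=|x\times v|^2
\end{equation}
are constant along particle orbits. A function of $E$ and $L$ is therefore a
steady state, provided that the potential which it induces is $U$ itself.

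Guo and Rein \cite{GR1} found such states by minimizing
\begin{equation}\label{D}
\D(f):=J(f)-\frac1{8\pi}\|\nabla U_f\|_2^2,\qquad
J(f):=\iint\Bigl(Q(f,L)+\tfrac12|v|^2f\Bigr)\,dv\,dx
\end{equation}
among spherically symmetric functions of mass $M$. Here $U_f$ is the potential
induced by $f$, and $Q$ is convex in $f$. They showed that minimizing sequences
are compact, that minimizers are steady states with an explicitly bounded
support, and that they are stable against spherically symmetric perturbations.
Their proof has four parts. A scaling inequality between the infima for
different masses, combined with a splitting estimate, keeps mass from escaping.
Interpolation and a compact Sobolev embedding make the fields converge.
Mazur's lemma shows that the weak limit is a minimizer. Finally, an expansion
of $\D$ along admissible variations yields the Euler-Lagrange equation.

The purpose of this paper is to prove the same results without these four
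steps. The fields of a minimizing sequence $(f_n)$ converge by Helly's theorem,
whether or not mass escapes. Let $U$ be the limiting potential. Rather than
study a weak limit of $(f_n)$, we write down the candidate
\[
g=q(E_0-E,L),\qquad q(\cdot,L)=\bigl(\partial_fQ(\cdot,L)\bigr)^{-1},
\]
with $E$ formed from $U$. Because $U$ decays no faster than $1/|x|$, we can
choose $E_0<0$ such that $g$ has mass exactly $M$. Completing a square gives
\[
\D(f_n)+\frac1{8\pi}\|\nabla U_{f_n}-\nabla U\|_2^2
=\D(g)+d_U(f_n,g)+\frac1{8\pi}\|\nabla U_g-\nabla U\|_2^2,
\]
where $d_U\geq0$ by convexity. The left hand side tends to $\inf\D$. Hence $g$
is a minimizer, $g$ induces $U$, and $d_U(f_n,g)\to0$, all at once.

Section 2 contains the assumptions and an elementary bound on the mass in a
ball. In Section 3 we construct $g$ and prove the identity. Section 4 treats
the minimizers and Section 5 their stability. Our Theorems 1--3, together with
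the support bound in Proposition 1, contain Theorems 1--3 of \cite{GR1}. Apart
from textbook real analysis and Newton's formula for a radial potential, we
quote only the solvability of the initial value problem with its conservation
laws, and this only in Section 5.

We end with some comments on earlier work and on the origin of the ideas.
The method of \cite{GR1} was developed further in \cite{GR2,GR3}; see
\cite{R2,R3} for surveys. For $Q$ independent of $L$, Rein \cite{R1} reduced
the problem to one for spatial densities, under weaker assumptions on $Q$ than
in \cite{GR1} and without symmetry; see also \cite{BG}. The proof in \cite{R1}
retains scaling, splitting, Mazur's lemma and the Euler-Lagrange argument, also
in its spherically symmetric version. We do not treat perturbations without
symmetry. Working with the mass function goes back to Wolansky \cite{Wo}, and
it is used for the compactness of the fields in \cite{GR2}. Treating the
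potential as an independent variable is an instance of Toland's duality
\cite{T}. Closest to our argument is the work of Lemou, M\'ehats and Rapha\"el
\cite{LMR}, which builds on \cite{A,WZS}. They compare a state with a
rearrangement adapted to a given potential and use an identity of the above
type to prove the stability of a given steady state, by a local analysis which
rests on Antonov's coercivity inequality. For $U=U_g$ the identity is equation
(5.1) of \cite{GR1}. That a $1/|x|$ tail can bind an infinite mass is familiar
from Thomas-Fermi theory \cite{LS}, and the same tail is behind the criterion
for finite extension in \cite{RR}. Our contribution is to apply the identity to
a limiting potential not yet known to be induced by a state of mass $M$, and
to let the tail supply such a state.

\section{Preliminaries; a Lower Bound for $\D$}

We keep the labels of \cite{GR1}.

\medskip\noindent
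{\bf Assumptions on $Q$:} Let $Q\geq0$ and
$Q\in C^{1,0}([0,\infty[\times[0,\infty[)\cap C^{2,0}(]0,\infty[\times[0,\infty[)$.
With constants $C_1,C_2,F_0>0$ and $0<\mu_1,\mu_2,\mu_3<3/2$, and for all
$L\geq 0$:
\begin{itemize}
\item[(Q1)] $Q(f,L)\geq C_1f^{1+1/\mu_1}$ for $f\geq F_0$.
\item[(Q2)] $Q(f,L)\leq C_2f^{1+1/\mu_2}$ for $0\leq f\leq F_0$.
\item[(Q3)] $Q(\lambda f,L)\geq\lambda^{1+1/\mu_3}Q(f,L)$ for $f\geq0$ and
$0\leq\lambda\leq1$. If $\mu_3<1/2$, then $Q$ is also nonincreasing in $L$.
\item[(Q4)] $\partial_f^2Q(f,L)>0$ for $f>0$, and $\partial_fQ(0,L)=0$.
\end{itemize}
Only (Q1), (Q2) and (Q4) are standing assumptions. We use (Q3) solely to
recover the value of the radius given in \cite{GR1}. The condition (Q5)
imposed there on $\partial_f^2Q$ is not used at all. The letters $c,C$ denote
positive constants which may change from line to line.

Since $Q(0,L)=0$, convexity gives
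\begin{equation}\label{convex}
Q(s,L)\leq s\,\partial_fQ(s,L)\leq Q(2s,L),\qquad s\geq0 .
\end{equation}
By (Q1) and (Q4), $\partial_fQ(\cdot,L)$ is thus an increasing bijection of
$[0,\infty[$. Let $q(\cdot,L)$ be its inverse, extended by $0$ to negative
arguments. The function $q=q(e,L)$ is continuous and nondecreasing in $e$, and
for every $e\in\R$,
\begin{equation}\label{min}
q(e,L)\ \text{ is the unique minimum point of }\
[0,\infty[\ \ni s\mapsto Q(s,L)-es .
\end{equation}
Put $s=q(e,L)$ in \eqref{convex}, and apply (Q1) if $s\geq F_0$ and (Q2) if
$2s\leq F_0$. This shows that, uniformly in $L$,
\begin{equation}\label{qbounds}
q(e,L)\leq C(1+e^{\mu_1})\ \text{ for } e\geq0,\qquad
q(e,L)\geq c\,e^{\mu_2}\ \text{ for } 0\leq e\leq1 .
\end{equation}

Fix $M>0$. Let $\F_M$ be the set of nonnegative $f\in L^1(\R^6)$ with
$\iint f=M$ and $J(f)<\infty$ which are spherically symmetric, i.e.,
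$f(Ax,Av)=f(x,v)$ for $A\in{\rm SO}(3)$. Let $\D_M:=\inf_{\F_M}\D$. We write
$r=|x|$, $B_R=\{|x|\leq R\}$, $\rho_f=\int f\,dv$, and
$m_f(r)=\int_{B_r}\rho_f$. By Newton's formula,
\begin{equation}\label{newton}
U_f(r)=-\int_r^\infty\frac{m_f(s)}{s^2}\,ds,\qquad
\frac1{8\pi}\|\nabla U_f\|_2^2=\frac12\int_0^\infty\frac{m_f(r)^2}{r^2}\,dr .
\end{equation}

\begin{lemma}\label{mass}
Let $k:=\mu_1+3/2<3$. For $f\in\F_M$ and $a:=(1+J(f))^{k/3}$,
\[
m_f(r)\leq C\,(ar)^{3/4}\ \text{ for } r>0,\qquad \|\nabla U_f\|_2^2\leq Ca,
\]
where $C$ depends only on $Q$ and $M$.
\end{lemma}

\begin{proof}
Let $\lambda\geq1$. Wherever $|v|^2\geq\lambda$ or $f\geq F_0\lambda^{\mu_1}$,
we have $f\leq C\lambda^{-1}(|v|^2f+Q(f,L))$ by (Q1). The rest of
$B_r\times\R^3$ has volume at most $Cr^3\lambda^{3/2}$, and there
$f\leq F_0\lambda^{\mu_1}$. Hence
\[
m_f(r)\leq C\bigl(a^{3/k}\lambda^{-1}+r^3\lambda^k\bigr).
\]
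If $ar\leq1$, take $\lambda=a^{3/k}(ar)^{-3/4}$. The two terms become
$(ar)^{3/4}$ and $(ar)^{3-3k/4}\leq(ar)^{3/4}$. If $ar\geq1$, use $m_f\leq M$.
The bound on the field follows by inserting these two estimates into
\eqref{newton}, for $r\leq 1/a$ and $r\geq1/a$ respectively.
\end{proof}

\begin{lemma}\label{lower}
We have $-\infty<\D_M<0$, and $J$ is bounded along every minimizing sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{mass}, $\D(f)\geq J(f)-C(1+J(f))^{k/3}$ with $k<3$, so only
$\D_M<0$ remains to be shown. Spread the mass $M$ uniformly over the set
$\{|x|\leq R,\ |v|^2\leq M/(2R)\}$. The resulting $f$ has height $cR^{-3/2}$,
and $m_f(r)=M$ for $r\geq R$. By (Q2) and \eqref{newton}, for large $R$,
\[
\D(f)\leq CR^{-3/(2\mu_2)}+\frac{M^2}{4R}-\frac{M^2}{2R}<0,
\]
since $\mu_2<3/2$.
\end{proof}

\section{Comparison States}

We call a potential $U$ {\em admissible} if
\[
U(r)=-\int_r^\infty\frac{m(s)}{s^2}\,ds,\qquad r>0,
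\]
where $m$ is nondecreasing, not identically zero, and
$0\leq m(r)\leq\min\{M,Cr^{3/4}\}$ for some $C$. The total mass $m(\infty)$ may
be less than $M$. By Lemma~\ref{mass}, $U_f$ is admissible for every
$f\in\F_M$. An admissible potential satisfies $\nabla U\in L^2(\R^3)$ and
\begin{equation}\label{Ubounds}
\frac{m(r)}r\leq-U(r)\leq\min\Bigl\{\frac Mr,\ Cr^{-1/4}\Bigr\}.
\end{equation}
In this section $U$ is a fixed admissible potential, $E$ is given by
\eqref{EL}, and constants may depend on $U$.

\begin{lemma}\label{state}
There exists $E_0<0$ such that $g:=q(E_0-E,L)$ belongs to $\F_M$. Moreover,
$g=0$ for $r\geq M/|E_0|$, and $\rho_g\leq Cr^{-3/4}$.
\end{lemma}

\begin{proof}
For $e\leq0$ let $g_e:=q(e-E,L)$ and $N(e):=\iint g_e$. First let $e<0$. Where
$g_e>0$ we have $|e|<|U|\leq M/r$, $|v|^2<2|U|$, and $0<e-E<|U|$. Thus $g_e$
vanishes for $r\geq M/|e|$, and by \eqref{qbounds} and \eqref{Ubounds},
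\[
\rho_{g_e}\leq C(1+|U|^{\mu_1})\,|U|^{3/2}\leq C(1+|U|^3)\leq C(1+r^{-3/4}).
\]
Hence $N(e)<\infty$. Since $g_e$ is continuous and nondecreasing in $e$,
dominated and monotone convergence show that $N$ is continuous on
$]-\infty,0[$, with limit $0$ at $-\infty$ and limit $N(0)$ at $0$.

Choose $r_0$ with $\kappa:=m(r_0)>0$. If $r\geq r_0$ and $|v|^2\leq\kappa/r$,
then $-E\geq\kappa/(2r)$ by \eqref{Ubounds}. So by \eqref{qbounds},
\[
\int q(-E,L)\,dv\geq c\,r^{-\mu_2-3/2}\quad\text{for large } r .
\]
Since $\mu_2+3/2<3$, it follows that $N(0)=\infty$. Therefore $N(E_0)=M$ for
some $E_0<0$. Finally, comparison with $s=0$ in \eqref{min} gives
$Q(g,L)\leq(E_0-E)\,g$, so that
\[
J(g)\leq\int|U|\,\rho_g\,dx\leq C\int_{r\leq M/|E_0|}\frac{dx}r<\infty .
\]
\end{proof}

With $E_0$ and $g$ as in Lemma~\ref{state} and $f\in\F_M$, define
\begin{equation}\label{ddef}
d_U(f,g):=\iint\Bigl[Q(f,L)-Q(g,L)+(E-E_0)(f-g)\Bigr]\,dv\,dx .
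\end{equation}
By \eqref{min} the integrand is nonnegative, and it vanishes only where $f=g$.

\begin{lemma}\label{identity}
For every $f\in\F_M$,
\begin{equation}\label{key}
\D(f)+\frac1{8\pi}\|\nabla U_f-\nabla U\|_2^2
=\D(g)+d_U(f,g)+\frac1{8\pi}\|\nabla U_g-\nabla U\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\iint Uf\,dv\,dx=-\int_0^\infty\frac{m(s)\,m_f(s)}{s^2}\,ds
=-\frac1{4\pi}\int\nabla U\cdot\nabla U_f\,dx,
\]
which is finite. The left hand side of \eqref{key} therefore equals
\[
\iint\bigl(Q(f,L)+Ef\bigr)\,dv\,dx+\frac1{8\pi}\|\nabla U\|_2^2 .
\]
Subtract the same formula for $g$, and use $\iint(f-g)=0$.
\end{proof}

\section{Minimizers of $\D$}

For a minimizer $f_0$ we write $U_0=U_{f_0}$ and $\rho_0=\rho_{f_0}$. We let
$d(f,f_0)$ be the integral \eqref{ddef} with $U=U_0$ and $g=f_0$. It does not
depend on the constant $E_0$, because $f$ and $f_0$ have the same mass.

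\begin{theorem}\label{exist}
For every minimizing sequence $(f_n)\subset\F_M$ of $\D$ there is a minimizer
$f_0\in\F_M$ such that, along a subsequence,
\[
\|\nabla U_{f_n}-\nabla U_0\|_2\to0,\qquad d(f_n,f_0)\to0,
\]
and $f_n\to f_0$ strongly in $L^1(\R^6)$ and weakly in $L^{1+1/\mu_1}(\R^6)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{mass} and \ref{lower}, $m_{f_n}(r)\leq\min\{M,Cr^{3/4}\}$
uniformly in $n$. These functions are nondecreasing, so by Helly's selection
theorem a subsequence converges pointwise to a nondecreasing function $m$ with
the same bound. Let $U(r):=-\int_r^\infty m(s)\,s^{-2}ds$. By dominated
convergence,
\[
\|\nabla U_{f_n}-\nabla U\|_2^2
=4\pi\int_0^\infty\frac{(m_{f_n}-m)^2}{r^2}\,dr\to0 .
\]
Since $\frac1{8\pi}\|\nabla U_{f_n}\|_2^2\geq-\D(f_n)\to-\D_M>0$, the function
$m$ is not identically zero, and $U$ is admissible. Let $f_0:=g\in\F_M$ be the
state provided by Lemma~\ref{state}. By \eqref{key},
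\[
\bigl(\D(f_0)-\D_M\bigr)+d_U(f_n,f_0)
+\frac1{8\pi}\|\nabla U_{f_0}-\nabla U\|_2^2\ \to\ 0 .
\]
All three terms are nonnegative. Hence $f_0$ is a minimizer, $U_0=U$, and
$d(f_n,f_0)\to0$.

Along a further subsequence the integrand of $d(f_n,f_0)$ tends to $0$ a.e. At
each point it is a nonnegative convex function of the value $f_n$, with $f_0$
as its only zero. So $f_n\to f_0$ a.e., and also in $L^1$, since all masses are
equal. By (Q1), $f_n^{1+1/\mu_1}\leq C(f_n+Q(f_n,L))$. Thus $(f_n)$ is bounded
in $L^{1+1/\mu_1}$, and the weak convergence follows.
\end{proof}

\begin{theorem}\label{steady}
Let $f_0\in\F_M$ be any minimizer of $\D$, and let $E=\frac12|v|^2+U_0(x)$.
Then $f_0=q(E_0-E,L)$ a.e., where
\begin{equation}\label{E0}
E_0=\frac1M\iint\bigl(\partial_fQ(f_0,L)+E\bigr)f_0\,dv\,dx<0 .
\end{equation}
This representative of $f_0$ is continuous, with compact support contained in
$B_{M/|E_0|}\times\R^3$, and $U_0\in C^2(\R^3)$. It is a steady state:
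\eqref{poisson} holds, and $f_0$ is constant along the characteristics of
\eqref{vlasov}.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{state} and \ref{identity} with $U=U_0$ and $f=f_0$. The left
hand side of \eqref{key} is $\D_M\leq\D(g)$. So $d_U(f_0,g)=0$, i.e., $f_0=g$
a.e. Where $f_0>0$ we have $\partial_fQ(f_0,L)+E=E_0$, which gives \eqref{E0}.

The bound $\rho_0\leq Cr^{-3/4}$ implies $m_{f_0}(r)\leq Cr^{9/4}$, so $U_0$ is
bounded and continuous on $\R^3$. Hence $f_0$ is continuous with compact
support, and $\rho_0$ is continuous. As $r\to0$, both $U_0'/r=m_{f_0}/r^3$ and
$U_0''=4\pi\rho_0-2m_{f_0}/r^3$ tend to $4\pi\rho_0(0)/3$. Thus
$U_0\in C^2(\R^3)$ and $\Delta U_0=4\pi\rho_0$. Along characteristics $E$ and
$L$ are constant, and hence so is $f_0$.
\end{proof}

It remains to express the radius in terms of $\D_M$. The stability proof does
not depend on this.

\begin{proposition}\label{radius}
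Assume also (Q3), and let $\alpha:=\min\{2,\,4/(3-2\mu_3)\}$. Then every
minimizer satisfies $E_0M\leq(1+\alpha)\D_M$, and therefore
\[
\supp f_0\subset B_R\times\R^3,\qquad R:=\frac{M^2}{(1+\alpha)\,|\D_M|}.
\]
\end{proposition}

\begin{proof}
Let $\C:=\iint Q(f_0,L)$, $K:=\frac12\iint|v|^2f_0$,
$W:=\frac1{8\pi}\|\nabla U_0\|_2^2$, and
$P:=\iint f_0\,\partial_fQ(f_0,L)-\C$. The function $f_0(bx,v/b)$ lies in
$\F_M$, and on it $\D$ takes the value $\C+b^2K-bW$. This is minimal at $b=1$,
so $W=2K$. Hence $\D_M=\C-K$, and by \eqref{E0}, $E_0M=\C+P+K-2W=\C+P-3K$. The
claim now reads
\begin{equation}\label{P}
P\leq\alpha\,\C+(2-\alpha)K .
\end{equation}
Differentiating (Q3) at $\lambda=1$ gives $P\leq\C/\mu_3$. This settles the case
$\mu_3\geq1/2$, in which $\alpha=2$. If $\mu_3<1/2$, compare $f_0$ with
$b^3f_0(x,bv)$, $0<b\leq1$, which has the same spatial density. As $Q$ is
nonincreasing in $L$,
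\[
\C+K\leq b^{-3}\iint Q(b^3f_0,L)\,dv\,dx+b^{-2}K,
\]
with equality at $b=1$. Differentiating there, which is allowed since
$f_0\in C_c(\R^6)$, we get $3P\leq2K$. So the right hand side of \eqref{P} is at
least $\bigl(\alpha\mu_3+\frac32(2-\alpha)\bigr)P=P$.
\end{proof}

\noindent{\bf Remarks:} (a) The radius in \cite{GR1} is
$R_0=M^2/(C_\alpha|\D_M|)$. Here $\alpha$ is the exponent above, and
$C_\alpha>0$ is such that
$1-s^{1+\alpha}-(1-s)^{1+\alpha}\geq C_\alpha s(1-s)$ on $[0,1]$. Letting
$s\to0$ shows that $C_\alpha\leq1+\alpha$, so $R\leq R_0$. The proposition also
holds for any other $\alpha>0$ for which the scaling inequality
$\D_{\lambda M}\geq\lambda^{1+\alpha}\D_M$, $0<\lambda\leq1$, of \cite{GR1} is
valid: differentiate $\D(\lambda f_0)\geq\lambda^{1+\alpha}\D_M$ at
$\lambda=1$.

(b) In the arXiv version of \cite{GR1}, Theorem 1 is printed with $U$ in place
of $\nabla U$. This is a misprint. The introduction, the proof and the
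application there all concern the fields, as does our Theorem~\ref{exist}.

\section{Dynamical Stability}

We use the following result \cite{P,LP,S}; see also \cite{R2}. Every
nonnegative $f(0)\in C^1_c(\R^6)$ launches a unique global classical solution
of \eqref{vlasov}, \eqref{poisson} with $f(t)\in C_c^1(\R^6)$. This solution is
constant along a measure preserving characteristic flow, and it conserves the
energy $\frac12\iint|v|^2f-\frac1{8\pi}\|\nabla U_f\|_2^2$. If also
$f(0)\in\F_M$, then spherical symmetry persists by uniqueness, and $L$ is
constant along characteristics. Hence $f(t)\in\F_M$ and $\D(f(t))=\D(f(0))$.

Let $\M_M$ be the set of minimizers. For $f\in\F_M$ and $f_0\in\M_M$ put
\[
\dist(f,f_0):=d(f,f_0)+\frac1{8\pi}\|\nabla U_f-\nabla U_{f_0}\|_2^2,
\]
and let $\dist(f,\M_M)$ be the infimum over $f_0\in\M_M$. By
Theorem~\ref{steady}, $d(f,f_0)\geq0$, with equality only if $f=f_0$.

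\begin{theorem}\label{stable}
For each $\epsilon>0$ there exists $\delta>0$ such that every solution with
$f(0)\in C^1_c(\R^6)\cap\F_M$ and $\dist(f(0),\M_M)<\delta$ satisfies
\[
\dist(f(t),\M_M)<\epsilon,\qquad t\geq0 .
\]
In particular, if the minimizer $f_0$ is unique, then $\dist(f(0),f_0)<\delta$
implies $\dist(f(t),f_0)<\epsilon$ for all $t\geq0$.
\end{theorem}

\begin{proof}
For any minimizer $f_0$, \eqref{key} with $U=U_0$ and $g=f_0$ gives
$\D(f)-\D_M\leq d(f,f_0)$. Hence along a solution,
\[
\D(f(t))-\D_M=\D(f(0))-\D_M\leq\dist(f(0),\M_M).
\]
If the theorem failed, there would be $\epsilon>0$, solutions $f_n$, and times
$t_n$ with $\dist(f_n(0),\M_M)\to0$ and $\dist(f_n(t_n),\M_M)\geq\epsilon$. But
then $(f_n(t_n))$ is a minimizing sequence, and this contradicts
Theorem~\ref{exist}.
\end{proof}

\noindent{\bf Remark:} The $L^2$ estimate which \cite{GR1} derives as a
corollary follows in the same way as there. Suppose that
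$\partial_f^2Q\geq\gamma>0$ on $]0,C_0]\times[0,C_0]$, that $f_0\leq C_0$ and
$L\leq C_0$ on $\supp f_0$, and that $f(0)\leq C_0$, whence $f(t)\leq C_0$. Off
$\supp f_0$ we have $E\geq E_0$, and on it $E_0-E=\partial_fQ(f_0,L)$. By
Taylor's formula,
\[
\iint_{\R^6\setminus\supp f_0}Q(f(t),L)\,dv\,dx
+\frac\gamma2\iint_{\supp f_0}|f(t)-f_0|^2\,dv\,dx\leq d(f(t),f_0).
\]

\end{document}
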